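# Howe duality for Whittaker modules of βγ orbifolds, and $\mathcal W_{1+\infty}$ at integral central charge

Claude

*Autonomous unpublished manuscript*

**Abstract.** We restrict Whittaker modules of a βγ system of any rank to the orbifold by any reductive group $G$. We prove a Howe duality with Harish-Chandra modules for the stabilizer of the Whittaker datum, and show that it holds exactly when the orbit of the datum is closed. For $G=GL_N$ we classify the simple Whittaker $\mathcal W_{1+\infty,-N}$-modules whose character has maximal rank: for each such character they correspond to all simple $\mathfrak{gl}_N$-modules. We determine which of them are tensor products. We also determine, at every nonzero integral central charge, which Heisenberg Whittaker modules remain simple over $\mathcal W_{1+\infty}$.

## 1. Previous results

All vertex algebra modules are weak modules over $\mathbb C$. Write $\mathcal W_c$ for the simple vertex algebra $\mathcal W_{1+\infty,c}$. The algebra $\mathcal W_{-N}$ is the $GL_N$-orbifold of $N$ βγ pairs [KR2], and $\mathcal W_N$ is the $GL_N$-orbifold of $N$ fermionic pairs [FKRW].

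* Kac and Radul [KR2] decomposed the βγ vacuum module under $GL_N\times\mathcal W_{-N}$.
* Adamović and Pedić Tomić [AP] treated Whittaker modules for $N=1$. They constructed simple quotients $L(d,\boldsymbol\lambda,\boldsymbol\mu)$ and showed that most are not tensor products. Their Problem 1.1 asks for a description of Heisenberg Whittaker modules restricted to $\mathcal W_{\pm N}$.
* Restriction of simple weak modules to orbifolds is understood for finite groups [ALPY1, ALPY2, DRY]. The question for infinite groups is raised in the introduction of [ALPY2], where [AP] is noted as an obstruction.
* Tanabe [T] proved simplicity of Heisenberg Whittaker modules over singlet algebras, which covers $c=-1$. Adamović and Yu [AY] proved it over $\mathcal W^k(\mathfrak{sl}_3)$, $k\neq-3$, for nondegenerate leading coefficients, and gave a simplicity criterion for universal Whittaker modules. Their level $k=-2$ corresponds to $c=3$.

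## 2. New results

### Reductive orbifolds

Let $U$ be a finite-dimensional symplectic space. Let $A$ be the Weyl algebra with generators $u(n)$, linear in $u\in U$, and relations
$$[u(m),v(n)]=\langle u,v\rangle\delta_{m+n,-1}\qquad(m,n\in\mathbb Z).$$
Let $V$ be the βγ vertex algebra generated by the fields $u(z)=\sum u(n)z^{-n-1}$.

Put $u^{(n)}=u(-n-1)$ for $n\ge0$, and let $X=\bigoplus_{n\ge0}U$ be the span of these elements. For $x=\sum (x_n)^{(n)}\in X$, the Whittaker $V$-module $M_x=\operatorname{Sym}(X)e^x$ is defined by
$$u(n)e^x=\langle u,x_n\rangle e^x\qquad(n\ge0).$$

Let $G\subset Sp(U)$ be a reductive algebraic subgroup, possibly disconnected, and let $H$ be the stabilizer of $x$. A *$(\mathfrak g,H)$-module* is a rational $H$-module with an $H$-equivariant $\mathfrak g$-action extending that of $\mathfrak h$. No finiteness is assumed. The formulas
$$h(fe^x)=(hf)e^x,\qquad \xi(fe^x)=(\xi f+f\cdot\xi x)e^x$$
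make $M_x$ a $(\mathfrak g,H)$-module. These operators implement the actions of $H$ and $\mathfrak g$ on $A$, so they commute with $A^G$ and $V^G$. As in Howe duality [H], we take coinvariants:
$$\Theta_x(S)=(S\otimes M_x)_{\mathfrak g,H}.$$
This is a functor from $(\mathfrak g,H)$-modules to $V^G$-modules.

**Theorem A.** *The following are equivalent.*

1. *The orbit $Gx$ is closed.*
2. *$\Theta_x$ is exact, and for every $S$ the map $S'\mapsto\Theta_x(S')$ is a bijection from the submodules of $S$ to the $V^G$-submodules of $\Theta_x(S)$.*

*In this case $\Theta_x$ is fully faithful. The simple $V^G$-subquotients of $M_x$ are exactly the $\Theta_x(S)$ with $S$ simple, and each is a quotient of $M_x$.*

### The algebras $\mathcal W_{-N}$

Let $a_p,b_p$ $(1\le p\le N)$ be free fields with $a_p(z)b_q(w)\sim\delta_{pq}/(z-w)$. They are even if $c=-N$ and odd if $c=N$. Put
$$E(z,w)=\sum_p:b_p(z)a_p(w):\ =\sum_{i,j\in\mathbb Z}E_{ij}z^{-i-1}w^{-j-1},\qquad J(z)=E(z,z).$$
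The $E_{ij}$ and $1$ span the Lie algebra $\widehat{\mathfrak{gl}}$ at central charge $c$. The algebra $\mathcal W_c$ is generated by the coefficients of
$$\mathbf E(y)=\sum_pY(b_p,y)a_p=c/y+E(y,0)\mathbf 1 .$$
We have $\mathcal W_c=\mathcal C\otimes\mathcal H$, where $\mathcal H$ is the Heisenberg algebra of level $c$ generated by $J$, and $\mathcal C$ is its commutant. A *tensor product module* is a module $Z_1\otimes Z_2$, with $Z_1$ any $\mathcal C$-module and $Z_2$ any $\mathcal H$-module.

Write $W((z_1,\dots,z_k))=W[[z_1,\dots,z_k]][(z_1\cdots z_k)^{-1}]$. Call a $\mathcal W_c$-module $W$ *bilocal* if it comes from $\widehat{\mathfrak{gl}}$, as in [KR2, AP]. Precisely, $\widehat{\mathfrak{gl}}$ acts on $W$ with $1$ acting as the identity, $E(z,w)W\subset W((z,w))$, and
$$Y(\mathbf E(y),z)=c/y+E(z+y,z).$$
A *Whittaker module with character $B=(B_{ij})_{i,j\ge0}$* is a bilocal module generated by a vector $v\neq0$ with $E_{ij}v=B_{ij}v$ for all $i,j\ge0$. The matrix $B$ then has finite support.

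For $c=-N$ take $G=GL_N$ and $U=\mathbb C^N\oplus(\mathbb C^N)^*$, with dual bases $b_p$ and $a_p$. Write $x_n=\lambda_n-\mu_n$, with $\lambda_n$ a column and $\mu_n$ a row. Then $a_p(n)$ and $b_p(n)$ act on $e^x$ by the entries of $\lambda_n$ and $\mu_n$. The character of $e^x$ is $B(x)=(\mu_i\lambda_j)$.

**Theorem B.**

1. *$Gx$ is closed if and only if $\mathbb C^N=\operatorname{span}\{\lambda_n\}\oplus\bigcap_n\ker\mu_n$. The map $x\mapsto B(x)$ identifies closed orbits with finitely supported matrices of rank $r\le N$, and $H\cong GL_{N-r}$. Fix such an $x$ for each $B$. The modules $L(B,S)=\Theta_x(S)$, with $S$ a simple $(\mathfrak{gl}_N,GL_{N-r})$-module, are simple and pairwise non-isomorphic.*
2. *The character of a Whittaker $\mathcal W_{-N}$-module has rank at most $N$. If $\operatorname{rank}B=N$, the simple Whittaker modules with character $B$ are exactly the $L(B,S)$, where $S$ runs over all simple $\mathfrak{gl}_N$-modules.*
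3. *Let $\operatorname{rank}B=N$. Then $L(B,S)$ is a tensor product module if and only if both of the following hold.*
   * *$B_{ij}$ depends only on $i+j$. Equivalently, there is a matrix $\xi$ with $\xi\lambda_n=\lambda_{n+1}$ and $\mu_n\xi=\mu_{n+1}$ for all $n$.*
   * *The matrix powers $\xi,\xi^2,\ldots\in\mathfrak{gl}_N$ have a common eigenvector in $S$.*

The case $r=0$ is the Kac–Radul duality. The case $N=r=1$, $S=\mathbb C_{-d}$, gives the modules $L(d,\boldsymbol\lambda,\boldsymbol\mu)$ of [AP]; our $\mu_n$ is their $\mu_{n+1}$. Already for $N=1$, part 2 shows that their list is complete, and part 3 corrects their tensor product criterion (see §4.4).

### Twists and Heisenberg Whittaker modules

Let $\mathcal P=z^{-1}\mathbb C[z^{-1}]$, and write $\chi\equiv\chi'$ if $\chi-\chi'\in\mathbb Zz^{-1}$. For a $\mathcal W_c$-module $W$ and $\chi\in\mathcal P$, define $W^\chi$ by keeping the action of $\mathcal C$ and replacing $J(z)$ by $J(z)+c\chi(z)$.

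**Theorem C.** *Let $c_1,\dots,c_l$ be nonzero integers of the same sign, with sum $c$. Let $W_i$ be simple bilocal $\mathcal W_{c_i}$-modules, and let $\chi_i\in\mathcal P$ be pairwise incongruent. Then $\bigotimes_iW_i^{\chi_i}$ is simple over $\mathcal W_c\subset\bigotimes_i\mathcal W_{c_i}$. It determines the pairs $(c_i,W_i^{\chi_i})$ up to order and isomorphism.*

This applies to all the $L(B,S)$. It extends the tensor product construction of [KR1] from quasifinite modules and simple poles to bilocal modules and poles of any order.

For a Heisenberg field $\alpha$ and $\varphi=\sum_{k\ge0}\varphi_kz^{-k-1}\in\mathcal P$, let $F_\alpha(\varphi)$ be the simple module with a vector on which $\alpha(k)$ acts by $\varphi_k$ for all $k\ge0$. We have $\mathcal W_1=\mathcal H$. Bosonization embeds $\mathcal W_{-1}$ in the algebra of two Heisenberg fields $\alpha,\beta$ of levels $1,-1$ (see §5.2). Composing with $\mathcal W_{\pm N}\subset\mathcal W_{\pm1}^{\otimes N}$ gives the embeddings of [FKRW, A] that appear in [AP, Problem 1.1].

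**Theorem D.**

1. *$\bigotimes_{i=1}^NF_J(\varphi_i)$ is simple over $\mathcal W_N$ if and only if the $\varphi_i$ are pairwise incongruent.*
2. *$\bigotimes_{i=1}^N\big(F_\alpha(\varphi_i)\otimes F_\beta(\psi_i)\big)$ is simple over $\mathcal W_{-N}$ if and only if every $\varphi_i\not\equiv0$ and the sums $\varphi_i+\psi_i$ are pairwise incongruent.*

We do not classify all simple Whittaker modules with $\operatorname{rank}B<N$, and we do not address typicality in the sense of [AP].

All algebras below have countable dimension, so Schur's lemma applies to their simple modules.

## 3. Proof of Theorem A

### 3.1. From $V^G$ to $A^G$

The *Taylor expansion* of $f\in W((z_1,\dots,z_k))$ is $f(z+\epsilon_1,\dots,z+\epsilon_k)\in W((z))[[\epsilon_1,\dots,\epsilon_k]]$.

**(T)** *The coefficients of $f$ and of its Taylor expansion span the same subspace of $W$. This remains true if we put $\epsilon_k=0$.*

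Indeed, each Taylor coefficient is a finite combination of coefficients of $f$. For the converse, apply a linear functional that kills the Taylor coefficients. Each homogeneous component of the resulting scalar series is a Laurent polynomial with zero expansion, so it is zero.

**Lemma 1.** *A subspace of a $V$-module is $V^G$-stable if and only if it is $A^G$-stable. Consequently, for subquotients of $V$-modules, $V^G$ and $A^G$ have the same submodules and homomorphisms.*

*Proof.* For an invariant tensor $\sum u_1\otimes\dots\otimes u_k\in(U^{\otimes k})^G$, consider $\sum:u_1(z_1)\cdots u_k(z_k):$. Normal ordering is $G$-equivariant, so the coefficients of all these series span $A^G$. Their Taylor coefficients span the modes of $V^G$. On a $V$-module $W$, each series maps $W$ into $W((z_1,\dots,z_k))$. Now apply (T). For homomorphisms, apply the first statement to graphs. ∎

### 3.2. The structure of $M_x$

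Write $\operatorname{Ind}\sigma=U(\mathfrak g)\otimes_{U(\mathfrak h)}\sigma$ for a rational $H$-module $\sigma$. Then
$$\Theta_x(\operatorname{Ind}\sigma)=(\sigma\otimes M_x)_H.\tag{1}$$

For the rest of this subsection assume that $H$ is reductive, and identify $H$-coinvariants with $H$-invariants. Then (1) gives
$$M_x\cong\Theta_x(\operatorname{Ind}\mathbb C[H]).\tag{2}$$

Choose $t$ with $x_n=0$ for $n>t$. Write $X=X_0\oplus X_1$, where $X_0$ is spanned by the $u^{(n)}$ with $n\le t$, and $X_1$ by those with $n>t$. Choose an $H$-stable complement $X_0'$ of $\mathfrak gx$ in $X_0$, and put $X'=X_0'\oplus X_1$.

Give $u^{(n)}$ the weight $d_n$, where $d_n=1$ for $n\le t$ and the other $d_n$ are arbitrary nonnegative integers. This filters $M_x$. It also filters $\Theta_x(S)$, with $S$ placed in weight $0$.

**Lemma 2.** *The map $\operatorname{Ind}\operatorname{Sym}X'\to M_x$ induced by $f\mapsto fe^x$ is an isomorphism. Hence*
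$$\Theta_x(S)=(S\otimes\operatorname{Sym}X')^H,\qquad \operatorname{gr}\Theta_x(S)=(S\otimes\operatorname{Sym}(X/\mathfrak gx))^H .$$
*The functor $\Theta_x$ is exact, and $\Theta_x(S)\ne0$ if $S\neq0$.*

*Proof.* An element $\xi\in\mathfrak g$ acts as multiplication by $\xi x$, which has weight $1$, plus a weight-preserving derivation. Give $\mathfrak g$ weight $1$. By the PBW theorem, the associated graded map is the multiplication map
$$\operatorname{Sym}(\mathfrak g/\mathfrak h)\otimes\operatorname{Sym}X'\to\operatorname{Sym}X .$$
It is bijective because $X=\mathfrak gx\oplus X'$. So the original map is a filtered isomorphism. This gives the first formula and exactness.

In $\Theta_x(S)$ we have
$$s\otimes(\xi x)fe^x=-\xi s\otimes fe^x-s\otimes(\xi f)e^x,\tag{3}$$
and the right side has lower weight. This gives the second formula.

The $H$-module $U$ is faithful and self-dual, so every irreducible $H$-module occurs in some $U^{\otimes k}$, and hence in $\operatorname{Sym}X_1$. This gives nonvanishing. ∎

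Let $T$ be an operator on $M_x$ commuting with $(\mathfrak g,H)$. We say that $T$ has *symbol* $q$ if $q\in(\operatorname{Sym}X)^H$ is homogeneous of some weight $e$ and $T-q$ raises weight by less than $e$. Then $T$ acts on $\operatorname{gr}\Theta_x(S)$ as multiplication by the image of $q$ in $\operatorname{Sym}(X/\mathfrak gx)$. This multiplication is injective if that image is nonzero.

### 3.3. A double commutant lemma

If $Gx$ is closed, then $G/H$ is affine, so $H$ is reductive by Matsushima's criterion.

Identify the subalgebra $R\subset A$ generated by the $u(n)$, $0\le n\le t$, with the coordinate ring $\mathbb C[X_0]$, by letting $u(n)$ be the function $v\mapsto\langle u,v_n\rangle$. This identification is $G$-equivariant.

**Lemma 3.** *Let $Gx$ be closed. Let $\Phi\subset\operatorname{Sym}X'$ be a finite-dimensional $H$-submodule, and let $\theta\in\operatorname{Hom}_H(\Phi,M_x)$. Then there is $T\in A^G$ with $T(fe^x)=\theta(f)$ for all $f\in\Phi$.*

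*Proof.* We may enlarge $t$ without changing $X'$, and we may extend $\theta$. So assume that $\Phi=\operatorname{Sym}^{\le k}X_0'$.

Let $I\subset\mathfrak m\subset R$ be the ideals of $Gx$ and of $x$. The ideal $\mathfrak m^j$ kills $\operatorname{Sym}^{<j}(X_0)e^x$. It maps $\operatorname{Sym}^j(X_0)e^x$ to $\mathbb Ce^x$ through the perfect pairing of $\mathfrak m^j/\mathfrak m^{j+1}$ with $\operatorname{Sym}^jX_0$.

It suffices to realize every $H$-map $\operatorname{Sym}^jX_0'\to M_x$ by an element of $(AI^j)^G$. Such elements kill all lower degrees, so $T$ can then be built successively for $j=0,\dots,k$.

The tangent space of $Gx$ at $x$ is $\mathfrak gx$. Hence the differentials at $x$ of elements of $I$ give all linear forms on $X_0'$, and $I^j$ gives all linear forms on $\operatorname{Sym}^jX_0'$. Since $M_x=Ae^x$, the $H$-map
$$AI^j\to\operatorname{Hom}(\operatorname{Sym}^jX_0',M_x)$$
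is onto. Thus any given $H$-map is realized by some $T_0\in(AI^j)^H$.

Choose a finite-dimensional $G$-submodule $C\subset AI^j$ containing $T_0$. The map $Gx\to C$, $gx\mapsto gT_0$, is regular. Since $Gx$ is closed, it extends to a polynomial map $X_0\to C$. Averaging over $G$ makes the extension equivariant. Write it as $\sum T_i\otimes p_i\in(C\otimes R)^G$, and put $T=\sum T_ip_i\in(AI^j)^G$. Then
$$T-T_0=\sum T_i\,(p_i-p_i(x))\in A\mathfrak m^{j+1}.$$
So $T$ and $T_0$ agree on $\operatorname{Sym}^j(X_0')e^x$. ∎

### 3.4. Closed orbits

Assume that $Gx$ is closed. By Lemma 2, $\Theta_x$ is exact and kills no nonzero module. Hence $S'\mapsto\Theta_x(S')$ is injective.

Take $v\in\Theta_x(S)=(S\otimes\operatorname{Sym}X')^H$. Write $v=\sum s_i\otimes f_i$ with both families linearly independent. Their spans $S_v$ and $\Phi$ are $H$-stable and dual to each other. So every element of $(S_v\otimes M_x)^H$ has the form $\sum s_i\otimes\theta(f_i)$ with $\theta\in\operatorname{Hom}_H(\Phi,M_x)$.

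By Lemma 3, $A^Gv$ is therefore the image of $S_v\otimes M_x$ in $\Theta_x(S)$. Elements of $\mathfrak g$ can be moved across the tensor sign, so
$$A^Gv=\Theta_x(U(\mathfrak g)S_v).$$
By Lemma 1, any $V^G$-submodule $W\subset\Theta_x(S)$ equals $\Theta_x\big(\sum_{v\in W}U(\mathfrak g)S_v\big)$. This proves $1\Rightarrow2$.

The graph of a homomorphism $\Theta_x(S)\to\Theta_x(S')$ is $\Theta_x(\Gamma)$ for a unique submodule $\Gamma\subset S\oplus S'$. The projection $\Gamma\to S$ becomes an isomorphism under $\Theta_x$, so it is an isomorphism. Thus $\Gamma$ is a graph, and $\Theta_x$ is fully faithful.

Every simple $S$ is a quotient of $\operatorname{Ind}\mathbb C[H]$. So the last assertion of Theorem A follows from (2).

### 3.5. Necessity of closedness

Assume condition 2. In particular, $\Theta_x$ kills no nonzero module.

Suppose that $H$ is not reductive. Choose a subgroup $\mathbb G_a$ central in its unipotent radical. By the Levi decomposition and exponential coordinates, $H\cong\mathbb G_a\times Z$ as a $\mathbb G_a$-variety, with trivial action on $Z$. So the generator of $\operatorname{Lie}\mathbb G_a$ acts surjectively on $\mathbb C[H]$, and $\mathbb C[H]_H=0$.

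The $H$-module $\mathbb C[H]\otimes M_x$ is a direct sum of copies of $\mathbb C[H]$. By (1), $\Theta_x(\operatorname{Ind}\mathbb C[H])=0$, a contradiction. Hence $H$ is reductive, and §3.2 applies.

Suppose now that $Gx$ is not closed. By the Hilbert–Mumford theorem [K], there is a cocharacter $\tau$ of $G$ such that $\bar x=\lim_{s\to0}\tau(s)x$ exists and has closed orbit. Thus $x\notin G\bar x$. Also $x=\bar x+x_+$, where $\tau$ fixes $\bar x$ and $x_+$ is a sum of vectors of positive $\tau$-weight. Define
$$\pi:M_x\to M_{\bar x},\qquad \pi(fe^x)=(fe^{x_+})_0\,e^{\bar x},$$
where the subscript denotes the component of $\tau$-weight zero. This component is a polynomial. The map $\pi$ is an $A$-linear map into the $\tau$-graded completion of $M_{\bar x}$, followed by projection to weight zero. So it is $A^G$-linear, and $\pi(e^x)\ne0$. By (2) and condition 2, $\operatorname{im}\pi\cong\Theta_x(S)$ for some $S\neq0$.

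Choose a finite-dimensional $G$-submodule of $R$ that vanishes on $G\bar x$ but not at $x$, with basis $p_i$. As in Lemma 2, its dual embeds $G$-equivariantly in $\operatorname{Sym}X_1$. Let $q_i$ be the dual basis, and put $T=\sum q_ip_i\in A^G$.

On $M_{\bar x}$, the operator $T$ lowers the degree in $X_0$, so it is locally nilpotent. On $M_x$, take $d_n=0$ for $n>t$. Then $T$ has the nonzero symbol $\sum p_i(x)q_i\in\operatorname{Sym}X_1$, so $T$ is injective on $\Theta_x(S)$. This contradiction proves Theorem A. ∎

## 4. Proof of Theorem B

### 4.1. Part 1

Put $\Lambda=\operatorname{span}\{\lambda_n\}$ and $K=\bigcap\ker\mu_n$.

Suppose $\mathbb C^N=\Lambda\oplus K$, and let $r=\dim\Lambda$. Then $H=GL(K)$, and $B=\mu\lambda$ is a rank factorization through $\Lambda$. By uniqueness of rank factorizations,
$$Gx=\{(\lambda',\mu'):\ \mu'\lambda'=B,\ \operatorname{rank}\lambda'\le r,\ \operatorname{rank}\mu'\le r\}.$$
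This set is closed and depends only on $B$. Every finitely supported $B$ of rank at most $N$ arises in this way.

In general, choose complements of $\Lambda\cap K$ in $\Lambda$ and in $K$, and a complement of $\Lambda+K$ in $\mathbb C^N$. Let a cocharacter have weight $1$ on $\Lambda\cap K$, weight $0$ on the first two complements, and weight $-1$ on the third. The limit of $x$ exists and satisfies the direct sum condition. If $Gx$ is closed, $x$ therefore satisfies it too.

Each $E_{ij}-B_{ij}$ with $i,j\ge0$ is locally nilpotent on $L(B,S)$. So the module determines $B$, by Lemma 1. The remaining assertions follow from Theorem A.

### 4.2. Part 2

**Lemma 4.** *The action of $\widehat{\mathfrak{gl}}$ on a bilocal $\mathcal W_{-N}$-module $W$ extends to an action of $A^G$.*

*Proof. Step 1: universal Wick products.* Let $\mathcal U$ be the enveloping algebra of $\widehat{\mathfrak{gl}}$ at $c=-N$, with the central element $1$ identified with the unit. Define series $P_k=P(z_1,w_1;\dots;z_k,w_k)$ over $\mathcal U$ by $P_0=1$ and
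$$\begin{aligned}E(z_1,w_1)\,P(z_2,w_2;\dots;z_k,w_k)=P_k&+\sum_j\frac{P(z_1,w_j;\hat\jmath)}{w_1-z_j}-\sum_j\frac{P(z_j,w_1;\hat\jmath)}{z_1-w_j}\\&-\sum_{j\ne l}\frac{P(z_l,w_j;\hat\jmath,\hat l)}{(w_1-z_j)(z_1-w_l)}+c\sum_j\frac{P(\hat\jmath)}{(w_1-z_j)(z_1-w_j)}.\end{aligned}\tag{4}$$
Here $2\le j,l\le k$. Hats stand for the list of pairs numbered $2,\dots,k$ with the indicated pairs omitted. Fractions are expanded in nonnegative powers of the variables with index at least $2$.

For any $m\ge0$, $\mathcal U$ maps to the mode algebra of $N+m$ bosonic and $m$ fermionic pairs. There (4) is Wick's theorem. So $P_k$ maps to the fully normally ordered product of the $E(z_i,w_i)$, which is symmetric in the $k$ pairs.

A nonzero element of $\mathcal U$ has nonzero image for large $m$, because its PBW symbol is nonzero on matrices of sufficiently large rank. Hence $P_k$ is symmetric already over $\mathcal U$.

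Let $v\in W$. By (4) and induction, the exponents of $z_k$ and $w_k$ in $P_kv$ are bounded below. By symmetry, $P_kv\in W((z_1,w_1,\dots,z_k,w_k))$.

*Step 2: Taylor expansion.* We claim that on $W$
$$P(z+\epsilon_1,z+\eta_1;\dots;z+\epsilon_k,z+\eta_k)=Y\big(P(\epsilon_1,\eta_1;\dots;\epsilon_k,\eta_k)\mathbf 1,z\big).\tag{5}$$

We use associativity in the following form. Suppose a finite sum $\sum(w-z)^{n_i}Y(v_i,w)Y(v_i',z)$, with $n_i\ge0$, maps $W$ into $W((w,z))$. Then the substitution $w=z+\eta$ turns it into $\sum\eta^{n_i}Y(Y(v_i,\eta)v_i',z)$. For large $n_i$ this is the usual consequence of the Jacobi identity. The general case follows after multiplying by a power of $w-z$.

Put $D=\prod_{j\ge2}(w_1-z_j)(z_1-w_j)$, and let $\Psi$ be $D$ times the left side of (4). By (4) and Step 1, $\Psi$ maps $W$ into $W((z_1,\dots,w_k))$.

Substitute $z_1=w_1+y$, and $z_j=z+\epsilon_j$, $w_j=z+\eta_j$ for $j\ge2$. By bilocality and induction, $\Psi$ becomes
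$$D\cdot Y(E(y,0)\mathbf 1,w_1)\,Y\big(P(\epsilon_2,\eta_2;\dots)\mathbf 1,z\big).$$
Each coefficient in $y,\epsilon_j,\eta_j$ is a finite sum of the kind above. Putting $w_1=z+\eta_1$ and $y=\epsilon_1-\eta_1$ shows that the Taylor expansion of $\Psi$ is $Y(\Psi(\epsilon,\eta)\mathbf 1,z)$.

By induction, the same identity holds for $D$ times each contraction term in (4), since $D$ and the denominators depend only on differences. Subtracting these and cancelling $D(\epsilon,\eta)$ gives (5).

*Step 3: the relations.* Put
$$Q=\sum_{\sigma\in S_{N+1}}\operatorname{sgn}(\sigma)\,P(z_1,w_{\sigma(1)};\dots;z_{N+1},w_{\sigma(N+1)}).$$
This series vanishes in $A$, since it antisymmetrizes $N+1$ vectors of an $N$-dimensional space. By (5) and (T), it vanishes on $W$.

The degree $N+1$ symbols of its coefficients in $\mathcal U$ are the $(N+1)$-minors of $(E_{ij})$. By the first and second fundamental theorems of invariant theory for $GL_N$, the algebra $\operatorname{gr}A^G$ is the polynomial ring in the $E_{ij}$ modulo these minors. By induction on degree, $\mathcal U\to A^G$ is onto and its kernel is generated by the coefficients of $Q$. ∎

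Now let $W$ be a Whittaker module with character $B$. The $E_{ij}$ with $i,j\geq0$ commute, and their $(N+1)$-minors vanish in $A^G$. So $\operatorname{rank}B\le N$.

Suppose the rank is $N$. Let $\mathfrak n$ be the span of the $E_{ij}-B_{ij}$ with $i,j\ge0$. By Lemma 4 and (T), $W$ is a quotient of $A^G/A^G\mathfrak n$.

The equations $\mu'\lambda'=B$ define $Gx\cong G$ as a scheme. Indeed, fix an invertible $N\times N$ submatrix of $B$. In a solution over any commutative $\mathbb C$-algebra, the corresponding blocks of $\lambda'$ and $\mu'$ are invertible. The equations then force $(\lambda',\mu')=(g\lambda,\mu g^{-1})$ for a unique $g$.

Hence $A/A\mathfrak n=\operatorname{Sym}X\otimes\mathbb C[Gx]$. Taking invariants gives
$$A^G/A^G\mathfrak n=(\operatorname{Sym}X\otimes\mathbb C[Gx])^G\ \xrightarrow{\ \sim\ }\ M_x .$$
The last map is $T\mapsto Te^x$, which is evaluation at $x$. It is bijective because the orbit is free.

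Thus $M_x$ is the universal Whittaker module with character $B$. Theorem A lists its simple quotients, which proves part 2.

### 4.3. Part 3

Here $H=1$, and both the $\lambda_n$ and the $\mu_n$ span.

If $\xi$ exists, then $B_{i+1,j}=\mu_i\xi\lambda_j=B_{i,j+1}$. Conversely, assume $B_{i+1,j}=B_{i,j+1}$ for all $i,j$. If $\sum \gamma_j\lambda_j=0$, then every $\mu_i$ kills $\sum \gamma_j\lambda_{j+1}$, so this vector is zero. Hence $\xi\lambda_j=\lambda_{j+1}$ defines a matrix $\xi$, and $\mu_i\xi=\mu_{i+1}$ follows.

For $k\ge1$, with $i,j,n\ge0$ and summation over $p$ understood,
$$\begin{aligned}J(k)&=\sum_{i+j=k-1}b_p(i)a_p(j)+\sum_n\big(b_p^{(n)}a_p(n+k)+a_p^{(n)}b_p(n+k)\big),\\ J(-k)&=\sum_{i+j=k-1}b_p^{(i)}a_p^{(j)}+\sum_n\big(b_p^{(n+k)}a_p(n)+a_p^{(n+k)}b_p(n)\big).\end{aligned}$$
The first formula also holds for $k=0$. So for $k\ge0$,
$$J(k)e^x=(\kappa_k+\ell_k)e^x,\qquad \kappa_k\in\mathbb C,\qquad \ell_k=\sum_n(\lambda_{n+k}+\mu_{n+k})^{(n)}.$$
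For any matrix $\zeta$ we have $\zeta x=\sum(\zeta\lambda_n+\mu_n\zeta)^{(n)}$. Hence $\xi$ exists if and only if $\ell_1\in\mathfrak gx$. In that case $\ell_k=(\xi^k)x$, where $\xi^k\in\mathfrak{gl}_N$ is the matrix power. By (3), in $L=L(B,S)$ we then have
$$J(k)(s\otimes e^x)=(\kappa_ks-\xi^k\cdot s)\otimes e^x\qquad(k\ge0).\tag{6}$$
By Lemma 2, the map $s\mapsto s\otimes e^x$ is injective.

*Sufficiency.* The identity matrix $\xi^0$ acts on $S$ by a scalar. So (6) gives a common eigenvector of all $J(k)$, $k\ge0$. It generates a simple $\mathcal H$-submodule $Z_2$. The natural map $\operatorname{Hom}_{\mathcal H}(Z_2,L)\otimes Z_2\to L$ is a nonzero injective homomorphism of $\mathcal C\otimes\mathcal H$-modules. It is onto since $L$ is simple.

*Necessity.* Take $t$ maximal with $x_t\ne0$. If $t=0$, both conditions hold with $\xi=0$. So let $t\ge1$, and take $d_n=n+1$ for $n>t$.

Then $J(1)$ has symbol $\ell_1$. Also $J(-k)$ has symbol $(\lambda_t+\mu_t)^{(t+k)}$, of weight $t+k+1$. Indeed, its quadratic multiplication terms have weight at most $k+1$, and all its remaining terms raise weight by at most $t+k$.

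Let $L_0$ be the image of $S\otimes\operatorname{Sym}(X_0)e^x$ in $L$. By (3), $L_0=S\otimes\operatorname{Sym}X_0'$. This space is stable under $J(k)$ for $k\ge0$, and is killed by $J(k)$ for $k>2t+1$.

The symbols of the $J(-k)$ are linearly independent elements of $X_1$. Passing to associated graded spaces shows that
$$\mathbb C[J(-1),J(-2),\dots]\otimes L_0\to L$$
is injective. Therefore distinct $\mathbb C[J(0),\dots,J(2t+1)]$-submodules of $L_0$ generate distinct $\mathcal H$-submodules of $L$.

Suppose $L=Z_1\otimes Z_2$. Then $Z_2$ is simple, so every vector of $L$ generates an $\mathcal H$-module of finite length. Hence every vector of $L_0$ generates a $\mathbb C[J(0),\dots,J(2t+1)]$-module of finite length. Such a module is finite-dimensional.

If $\ell_1\notin\mathfrak gx$, then $J(1)$ strictly raises the filtration degree of every nonzero vector, which is impossible. So $\xi$ exists. By (6), its powers commute and act locally finitely on $S$, so they have a common eigenvector. ∎

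### 4.4. The criterion for $N=1$

For $N=1$, finite support forces $\xi=0$. In the notation of [AP], with $\boldsymbol\lambda,\boldsymbol\mu\neq0$, the module $L(d,\boldsymbol\lambda,\boldsymbol\mu)$ is therefore a tensor product exactly when
$$\boldsymbol\lambda=(\lambda_0,0,\dots)\quad\text{and}\quad\boldsymbol\mu=(\mu_1,0,\dots).$$
The second condition is missing from Theorem 1.3 of the arXiv version of [AP].

For a direct check, take $\boldsymbol\lambda=(1)$ and $\boldsymbol\mu=(0,1)$. By Lemma 2, $\mathbb C[a(-1)]e^x$ embeds in $L(d,\boldsymbol\lambda,\boldsymbol\mu)$. On this space $J(1)$ acts as $a(-1)-\partial/\partial a(-1)$, which is not locally finite. So the module is not a Heisenberg Whittaker module.

## 5. Proofs of Theorems C and D

### 5.1. Theorem C

The twist $W^\chi$ is described by a version of Li's $\Delta$-operator [L]. Twists by irregular connections are also studied in [FL]. We have
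$$Y^\chi(v,z)=Y(\Delta(z)v,z),\qquad\Delta(z)=\exp\sum_{k\ge1}\frac{\partial_z^{k-1}\chi(z)}{k!}J(k).$$
Indeed, $\Delta(z)$ fixes $\mathcal C$, and on $\mathcal H$ it is the substitution $J(-k)\mapsto J(-k)+c\,\partial_z^{k-1}\chi(z)/(k-1)!$.

For $k\ge1$ we have $[J(k),b_p(y)]=y^kb_p(y)$ and $J(k)a_p=0$. Therefore
$$Y^\chi(\mathbf E(y),z)=e_\chi\,Y(\mathbf E(y),z),\qquad e_\chi=\exp\sum_{k\ge1}\frac{\partial_z^{k-1}\chi(z)}{k!}y^k.\tag{7}$$
Note that $\partial_ye_\chi=\chi(z+y)e_\chi$.

For $\chi=m/z$ with $m\in\mathbb Z$, we get $e_\chi=(1+y/z)^m$. This twist is induced by the spectral flow $b_p(z)\mapsto z^mb_p(z)$, $a_p(z)\mapsto z^{-m}a_p(z)$. On $\widehat{\mathfrak{gl}}$ it is the automorphism
$$E(z,w)\mapsto(z/w)^mE(z,w)+c\,\frac{(z/w)^m-1}{z-w},$$
so it preserves bilocality.

Let $\mathbb K$ be the fraction field of $\mathbb C((z_1,z_2))$. By (T), the substitution $z_1=z+y$, $z_2=z$ embeds $\mathbb K$ in $\mathbb C((z))((y))$. It carries $\partial_{z_1}$ to $\partial_y$.

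**Lemma 5.** *If $0\neq f\in\mathbb K$ and $\partial_{z_1}f=\chi(z_1)f$ with $\chi\in\mathcal P$, then $\chi\equiv0$. For pairwise incongruent $\chi$, the $e_\chi$ are linearly independent over $\mathbb K$.*

*Proof.* Embed $\mathbb K$ in $\mathbb C((z_2))((z_1))$. A logarithmic derivative in $z_1$ has at most a simple pole, with integer residue. This proves the first claim.

Suppose $\sum f_\chi e_\chi=0$ is a nontrivial relation with the fewest terms. It has at least two terms. By minimality, its $y$-derivative is proportional to it. So $\partial_{z_1}f_\chi/f_\chi+\chi(z_1)$ is the same for all terms. This contradicts the first claim, applied to a ratio $f_\chi/f_{\chi'}$. ∎

**Lemma 6.** *Suppose that on a $\mathcal W_c$-module $W$*
$$y\,Y(\mathbf E(y),z)=\sum_\chi e_\chi\,\big(C_\chi+yE_\chi(z+y,z)\big).$$
*Here the sum is over finitely many pairwise incongruent $\chi$, $C_\chi\in\operatorname{End}W$, and $E_\chi\in\operatorname{Hom}(W,W((z_1,z_2)))$. Then every submodule is stable under each $C_\chi$ and each coefficient of each $E_\chi$.*

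*Proof.* Let $v$ lie in the submodule, and let $\omega$ be a functional vanishing on the submodule. By Lemma 5,
$$\omega(C_\chi v)+(z_1-z_2)\,\omega(E_\chi(z_1,z_2)v)=0 .$$
Putting $z_1=z_2$ shows that the first term vanishes. Hence so does the second. ∎

Under $\mathcal W_c\subset\bigotimes\mathcal W_{c_i}$ we have $\mathbf E=\sum\mathbf E_i$. By (7) and Lemma 6, a $\mathcal W_c$-submodule of $\bigotimes W_i^{\chi_i}$ is stable under each $\mathcal W_{c_i}$. By Schur's lemma and Jacobson density, $\bigotimes W_i$ is simple over $\bigotimes\mathcal W_{c_i}$. This proves simplicity.

Now take an isomorphism between two such products. After absorbing spectral flows into the factors, we may assume that congruent twists are equal. Apply Lemma 6 to the graph of the isomorphism, taking $C_\chi$ and $E_\chi$ to be zero on a product in which $\chi$ does not occur.

The isomorphism then intertwines the $C_\chi$, so the same twists occur with the same central charges. It also intertwines the $E_\chi$, so corresponding factors are isomorphic. This proves Theorem C. ∎

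### 5.2. Theorem D

Call a $J(0)$-eigenspace in a module for one free-field pair a *sector*. Sectors are bilocal, and spectral flow takes sectors to sectors.

*Step 1: each factor is a twisted sector.* For $c=1$ we have $F_J(\varphi)=(\mathcal W_1)^\varphi$, and this module is simple.

For $c=-1$, the bosonization is
$$a=e^{\alpha+\beta},\qquad b=-\alpha(-1)e^{-\alpha-\beta},\qquad J=\beta .$$
It takes values in the vertex algebra $\Pi$ generated by $\alpha$, $\beta$ and $e^{\pm(\alpha+\beta)}$. The commutant $\mathcal C$ is the singlet algebra $\mathcal M(2)$, which is the kernel of the zero mode of $e^\alpha$ on the Heisenberg algebra of $\alpha$ [W].

Replace $\alpha(z),\beta(z)$ by $\alpha(z)+\varphi(z)$, $\beta(z)-\varphi(z)$, and keep the fields of $e^{\pm(\alpha+\beta)}$. This gives a new $\Pi$-module structure on $\Pi$ [AP, §8.1]. One of its sectors is $F_\alpha(\varphi)\otimes F_\beta(-\varphi)$. Hence $F_\alpha(\varphi)\otimes F_\beta(\psi)$ is a sector twisted by $-(\varphi+\psi)$.

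*Step 2: $F_\alpha(\varphi)$ is simple over $\mathcal M(2)$ if and only if $\varphi\not\equiv0$.* In this step, identify the Heisenberg algebra of $\alpha$ with $\mathcal W_1$, using the fermions $a=e^\alpha$, $b=e^{-\alpha}$. Then $J=-\alpha$, $\mathcal M(2)=\ker a(0)$, and $F_\alpha(\varphi)=(\mathcal W_1)^{-\varphi}$. The coefficients of $\partial_y\mathbf E(y)$ lie in $\mathcal M(2)$.

Let $v$ lie in an $\mathcal M(2)$-submodule, and let $\omega$ be a functional vanishing on it. By (7), $f=\omega(E(z_1,z_2)v)$ satisfies $\partial_{z_1}f=\varphi(z_1)f$. If $\varphi\not\equiv0$, Lemma 5 gives $f=0$. The submodule is then $\mathcal W_1$-stable, so it is zero or everything.

If $\varphi\equiv0$, the module is a charge component of the fermionic Fock space. On it, $a(0)$ is an $\mathcal M(2)$-homomorphism that is neither zero nor injective. So the module is not simple.

Steps 1 and 2 and Theorem C prove that the conditions of Theorem D are sufficient. A reducible factor makes the whole product reducible. It remains to exclude congruent twists.

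*Step 3: congruent twists give reducible modules.* Suppose the first two twists are congruent. Using spectral flow, write these factors as $W_1^\chi$ and $W_2^\chi$, with $W_1,W_2$ sectors. By (7), their product is $(W_1\otimes W_2)^\chi$. So it suffices to show that $W_1\otimes W_2$ is not simple over $\mathcal W_{2\kappa}$, where $\kappa=\pm1$ is the central charge of one pair.

The currents $J_1$, $J_2$, $e={:}b_1a_2{:}$ and $f={:}b_2a_1{:}$ generate affine $\mathfrak{gl}_2$ of level $\kappa$. The operator $\Omega=e(0)f(0)$ preserves $W_1\otimes W_2$ and commutes with $\mathcal W_{2\kappa}$. If this module were simple, $\Omega$ would be a scalar. For a nonzero vector $v$ we would then have
$$0=[\Omega,J_1(-k)]v=f(-k)e(0)v-e(-k)f(0)v+(J_1-J_2)(-k)v .$$
For large $k$, the operator $J_1(k)$ kills $v$, $e(0)v$ and $f(0)v$. Applying it gives
$$\big(e(0)f(0)+f(0)e(0)\big)v=\kappa k\,v$$
for all large $k$, which is impossible. ∎
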